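\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\p}{\mathbb P}
\newcommand{\qq}{\mathbb Q}
\newcommand{\Bs}{\mathbb B}
\newcommand{\F}{\mathscr F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ff}{\mathfrak f}
\newcommand{\x}{\mathbf x}
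\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\embed}{\hookrightarrow}
\allowdisplaybreaks

\begin{document}

\title[Primitive equations with three-dimensional transport noise]{The primitive equations with fully three-dimensional transport noise: Global well-posedness for every H\"older exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the primitive equations on the three-dimensional torus are globally well-posed when they are driven by transport noise with H\"older continuous coefficients. The H\"older exponent $\g$ can be any positive number, and the coefficients may depend freely on the vertical variable. Earlier global results require $\g>\frac12$ and a noise whose horizontal components are constant in the vertical direction. To our knowledge, the removal of the second condition is new even for smooth noise. Our result covers $H^1$-data and, in Stratonovich form, the three-dimensional Kraichnan noise of any correlation and any intensity. The main ingredient is a Morrey-type estimate for the turbulent pressure.
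\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The primitive equations (PEs) govern a fluid in a thin layer, such as the ocean or the atmosphere, once the vertical momentum balance has been replaced by the hydrostatic one. The action of unresolved scales on such a fluid is commonly modeled by transport noise. On $\T^3=\T^2_x\times\T_z$ this leads to
\begin{equation}\label{eq:intro}
\left\{\begin{aligned}
&\dd v=\big[\Delta v-(u\cdot\nabla)v-\nabla_xP\big]\dd t+\sum_{n\ge1}\big[(\sigma_n\cdot\nabla)v-\nabla_x\widetilde P_n\big]\dd\beta^n_t,\\
&\dd\theta=\big[\Delta\theta-u\cdot\nabla\theta\big]\dd t+\sum_{n\ge1}\chi_n\cdot\nabla\theta\,\dd\beta^n_t,\\
&\partial_zP+\theta=0,\qquad\partial_z\widetilde P_n=0,\qquad\nabla\cdot u=0,\qquad w|_{z=0,1}=0,\\
&v(0)=v_0,\qquad\theta(0)=\theta_0.
\end{aligned}\right.
\end{equation}
The velocity $u=(v,w)$ has horizontal part $v\in\R^2$ and vertical part $w$. The temperature is $\theta$, the pressure is $P$, and the $\widetilde P_n$ form the \emph{turbulent pressure}. The $\beta^n$ are independent Brownian motions.

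Without noise, weak solutions go back to Lions, Temam and Wang \cite{LTW}. Global well-posedness in $H^1$ is due to Cao and Titi \cite{CT}; see also \cite{Ko,KZ}. Multiplicative noise was treated in \cite{DGTZ}, and noise transporting the vertical mean of $v$ in \cite{BS}. For transport noise acting on all of $v$, global well-posedness was proved by Agresti, Hieber, Hussein and Saal \cite{AHHS1,AHHS2} for coefficients with one derivative. The work closest to ours is that of Agresti \cite{A}, who reached H\"older coefficients. His theorem needs two conditions:
\begin{enumerate}[{\rm(a)}]
\item\label{it:a} $\sigma=(\sigma_n)_{n\geq1}\in C^{\g}(\T^3;\ell^2)$ with $\g>\frac12$;
\item\label{it:b} the horizontal components of $\sigma_n$ do not depend on $z$, and the vertical one is Lipschitz in $z$.
\end{enumerate}
The range $\g\le\frac12$ is posed as an open problem in \cite[Subsection 3.6]{A}. The $z$-independence in \eqref{it:b} is also imposed in \cite{AHHS1,AHHS2,DMM1,DMM2}, where the noise is more regular. The recent paper \cite{AT} describes it as the weakest condition under which global well-posedness is known. We remove both \eqref{it:a} and \eqref{it:b}.

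\subsection{Illustration -- Three-dimensional Kraichnan noise}
The following is a special case of Theorems \ref{t:global} and \ref{t:cont}.

\begin{theorem}[Global well-posedness -- Informal version]\label{t:intro}
Let $\sigma\in C^{\g_0}(\T^3;\ell^2)$ and $\chi\in C^{\g_1}(\T^3;\ell^2)$, where $\g_0,\g_1\in(0,1)$ are arbitrary. Assume that, for some $c_0>0$,
\begin{equation}\label{eq:parabolicity}
\sum_{n\ge1}|\sigma_n\cdot\xi|^2\le(2-c_0)|\xi|^2,\qquad\sum_{n\ge1}|\chi_n\cdot\xi|^2\le(2-c_0)|\xi|^2\qquad(\xi\in\R^3).
\end{equation}
Let $v_0,\theta_0\in H^1$ with $\int_\T\nabla_x\cdot v_0\,\dd z=0$. Then \eqref{eq:intro} has a unique global solution, and it depends continuously on $(v_0,\theta_0)$. Almost surely, for all $s_0<\g_0$, $s_1<\g_1$ and $\mu<\frac12$,
\begin{equation}\label{eq:reg}
\begin{gathered}
v\in C((0,\infty);C^{1+s_0}(\T^3)),\qquad\theta\in C((0,\infty);C^{1+s_1}(\T^3)),\\
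(v,\theta)\in C^\mu_{\rm loc}((0,\infty);C(\T^3)).
\end{gathered}
\end{equation}
If $\sigma_n$ and $\chi_n$ are divergence-free, the same holds for noise in Stratonovich form, without \eqref{eq:parabolicity}.
\end{theorem}

These are the conclusions of \cite[Theorem 1.1]{A}, with uniqueness understood in the class of Definition \ref{d:sol}. The Kraichnan noise \cite{Kr} with correlation parameter $\mathsf a>0$ is divergence-free and belongs to $C^\g(\T^d;\ell^2)$ for all $\g<\mathsf a/2$, see \cite[Proposition 2.1]{A}. In the momentum equation, \cite{A} allows $d=2$ and $\mathsf a>1$. Theorem \ref{t:intro} allows $d\in\{2,3\}$ and every $\mathsf a>0$. In particular, it covers the three-dimensional Kolmogorov case $\mathsf a=\frac43$.

\subsection{Scaling and strategy}
As in \cite{CT,Ko,KZ}, we look for an $L^p$-bound on $v$ and use that the pressure is essentially two-dimensional. Under \eqref{it:b}, the turbulent pressure is eliminated by passing to $v-\overline v$, where $\overline v$ is the vertical mean. Without \eqref{it:b}, this leaves the top-order forcing $(\sigma_n-\overline{\sigma_n})\cdot\nabla\overline v$. We therefore estimate $v$ itself. It\^o's formula then produces the term $\int|v|^{p-2}|\nabla_x\widetilde P|^2$, while the energy only bounds $|\nabla_x\widetilde P|^2$ in $L^1$.

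We are guided by the horizontal scaling $v\mapsto\lambda v(\lambda^2t,\lambda x,z)$ of the PEs without vertical viscosity (for these equations see \cite{CLT}). It leaves the $L^2$-norm invariant, and it attaches the length $1/\Lambda$ to the size $\|v\|_{L^p}=\Lambda^{1-2/p}$. Let $h$ be the two-dimensional heat potential of the squared pressure terms. We prove two estimates, which go in opposite directions.
\begin{itemize}
\item A bound $h\le\delta^2\Lambda^2$ gives $\|v\|_{L^p}\lesssim(\delta\Lambda)^{1-2/p}$ (Lemma \ref{l:Lp}). For this we use a decreasing convex function of $h$ as a weight.
\item A bound $\|v\|_{L^p}\le\Lambda^{1-2/p}$ makes the local averages of the pressure terms gain a power of $\ell\Lambda$ at scales $\ell\ll1/\Lambda$ (Lemma \ref{l:morrey}). Indeed, weights depending only on $(t,x)$ do not see $w$, and the pressure hardly sees high vertical frequencies.
\end{itemize}
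The second estimate gives $h\le\delta^2\Lambda^2$ outside an exceptional event. The probabilities of these events, summed over dyadic $\Lambda$, are controlled by the energy. Hence the two estimates close for a suitable $\Lambda$.

Several tools come from earlier work. The critical anisotropic Besov spaces and the Serrin class in Definition \ref{d:sol} are from \cite{A}. The $L^2$-stability argument is the one known for $z$-weak solutions \cite{BGMR,Ju}. Higher moments of local energies were used for stochastic systems in \cite{DLZ}; see \cite{BV} for the role of the symmetric part of the noise. Writing a divergence-free drift as a skew-symmetric diffusion is an idea from \cite{Os,SSSZ}.

\subsection{Overview}
The results are stated in Section \ref{s:statement}, and the linearized problem is studied in Section \ref{s:linear}. Section \ref{s:global} derives the main theorems from one a priori estimate, which is proved in Section \ref{s:energy}.

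\subsection{Notation}
We write $\T=\R/\mathbb Z$ and $\x=(x,z)\in\T^2\times\T$. The symbol $|\cdot|$ stands for the Euclidean norm, the $\ell^2$-norm, or the distance to the origin on a torus. Repeated indices $n$ are summed. We set
\[
\overline g=\int_\T g(\cdot,z)\,\dd z,\qquad|g|_z(x)=\|g(x,\cdot)\|_{L^2(\T)}.
\]
The norm of $L^{(p,\zeta)}=L^p(\T^2;L^\zeta(\T))$ is $\|\cdot\|_{(p,\zeta)}$, and $\|\cdot\|_p=\|\cdot\|_{(p,p)}$. The space $H^{1,(4,2)}$ consists of all $g$ with $g,\nabla g\in L^{(4,2)}$.

Fix a smooth $\varphi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The Fourier multipliers $S_N$, $S_N^x$, $S_N^z$ have symbols $\varphi(|k|/N)$, $\varphi(|k_x|/N)$, $\varphi(|k_z|/N)$. Put $P_1=S_2$ and $P_N=S_{2N}-S_N$ for dyadic $N\ge2$. The Besov space $B=B^a_{(p,\zeta),p}$ and its tail seminorms are given by
\[
\|g\|_B^p=\sum_{N\ge1}N^{ap}\|P_Ng\|^p_{(p,\zeta)},\qquad\|g\|^p_{B,N_0}=\sum_{N>N_0}N^{ap}\|P_Ng\|^p_{(p,\zeta)},
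\]
with dyadic $N$. For $a\le2$ and $p,\zeta\geq2$, Bernstein's inequality yields
\begin{equation}\label{eq:low}
\|g\|_B\lesssim\|g\|_{B,N_0}+N_0^4\|g\|_2.
\end{equation}
We work on a filtered probability space $(\Omega,\F,(\F_t),\P)$ satisfying the usual conditions. A family of random variables $Z_i\geq0$ is \emph{bounded in probability} if $\sup_i\P(Z_i\ge m)\to0$ as $m\to\infty$. Implicit constants may depend on the exponents, on the time horizon $T$ and on the constants in Assumption \ref{a:main}. They never depend on stopping times, scales or frequencies, unless we say so.

\section{Preliminaries}

\subsection{The hydrostatic projection and some embeddings}
For $g=(g^1,g^2,g^3):\T^3\to\R^3$ let
\[
\qq g=\big(\nabla_x\Delta_x^{-1}\nabla_x\cdot\overline{(g^1,g^2)},\,0\big),\qquad\p=I-\qq .
\]
Thus $\p$ is the hydrostatic Helmholtz projection on the first two components and the identity on the third. A \emph{Riesz multiplier} is a Fourier multiplier on $\T^2$ whose symbol is smooth and $0$-homogeneous away from the origin. Such an operator is bounded on $L^p(\T^2;\mathcal H)$ for $1<p<\infty$ and every Hilbert space $\mathcal H$. Note that $\qq$ is the vertical mean followed by a Riesz multiplier.

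\begin{lemma}\label{l:emb}
Let $q\in(2,4)$ and $B^a=B^a_{(q,2),q}$. Then
\[
H^1\embed B^{2/q}\embed L^2\embed B^{2/q-1},\qquad B^{4/q}\embed C^{2/q-1/2}(\T^3),
\]
and $\|g\|_{H^{1,(4,2)}}\lesssim\|g\|_{B^{2/q}}^{1-q/4}\|g\|_{B^{4/q}}^{q/4}$.
\end{lemma}
\begin{proof}
The embeddings follow from Bernstein's inequality, applied separately in $x$ and $z$. It also gives $\|g\|_{(r,2)}\lesssim\sum_NN^{2/q-2/r}\|P_Ng\|_{(q,2)}$ for $r\ge q$. Real interpolation between some $r<4$ and some $r>4$ yields $B^{2/q-1/2}\embed L^{(4,2)}$. Hence $B^{2/q+1/2}\embed H^{1,(4,2)}$, and the last claim is H\"older's inequality.
\end{proof}

\subsection{Horizontal parabolic averages}
Fix $p\in(2,\infty)$ and a bounded stopping time $\tau$. For $\ell\in(0,1]$ let
\[
\rho_\ell(x)=c_\ell\,\ell^{-2}(1+|x|/\ell)^{-4},\qquad k_\ell(t,x)=\one_{t>0}\,\ell^{-2}e^{-t/\ell^2}\rho_\ell(x),
\]
where $c_\ell\eqsim1$ is chosen so that $\int_{\T^2}\rho_\ell=1$. For processes $\nu$ on $\T^2$ and $g$ on $\T^3$ define
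\[
\cG_\ell\nu=k_\ell*(\one_{[0,\tau]}\nu),\qquad[g]_\ell=\big\|(\cG_\ell|g|_z^2)^{1/2}\big\|_{L^p(\Omega\times\R_+\times\T^2)}.
\]
The \emph{weight of scale $\ell$} centered at $(t_0,x_0)$ is $W(t,x)=e^{(t-t_0)/\ell^2}\rho_\ell(x-x_0)$. It satisfies
\begin{equation}\label{eq:W}
\partial_tW=\ell^{-2}W,\quad|\nabla W|\le4\ell^{-1}W,\quad W(t,x)\le(1+|x-x'|/\ell)^4\,W(t,x').
\end{equation}
We write $\|\cdot\|_W$ and $\langle\cdot,\cdot\rangle_W$ for the norm and inner product of $L^2(\T^3,W(t,x)\dd\x)$. Then
\[
\int_0^{t_0\wedge\tau}\|g\|_W^2\,\dd t=\ell^2\,\cG_\ell|g|_z^2(t_0,x_0).
\]

\begin{lemma}\label{l:avg}
Let $0<\ell\le L\le1$, let $\mu$ be a finite measure on $\T^3$, and let $\cR$ be a Riesz multiplier.
\begin{enumerate}[{\rm(1)}]
\item\label{it:1} $[g]_\ell\le\|g\|_{L^p(\Omega\times(0,\tau);L^{(p,2)})}$ and $[\mu*g]_\ell\le|\mu|(\T^3)\,[g]_\ell$.
\item\label{it:2} $[g]_L\lesssim[g]_\ell\lesssim(L/\ell)^2[g]_L$.
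\item\label{it:3} $\|\sup_{t,x}(\cG_\ell|g|_z^2)^{1/2}\|_{L^p(\Omega)}\lesssim\ell^{-4/p}[g]_\ell$.
\item\label{it:4} If $W$ has scale $\ell$, $N\ell\ge1$ and $\cR_N=\cR(I-S^x_N)$, then
\[
\|W^{1/2}\cR_Ng-\cR_N(W^{1/2}g)\|_2\lesssim(N\ell)^{-1}\|g\|_W.
\]
\item\label{it:5} $[\cR g]_\ell\lesssim[g]_\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{it:1}: Use Jensen's inequality, and the invariance of the norm $[\cdot]_\ell$ under translations in $\x$.

\eqref{it:2}: We have $k_L(t,x)\lesssim(k_L*k_\ell)(t+\ell^2,x)$ and $k_\ell\lesssim(L/\ell)^4k_L$, and $k_L$ has mass one.

\eqref{it:3}: We have $k_\ell(t,x)\lesssim k_\ell(t',x')$ if $0\le t'-t\le\ell^2$ and $|x-x'|\le\ell$. Average over these $(t',x')$.

\eqref{it:4}: Off the origin, the kernel of $\cR_N$ is $O(|x|^{-2}(1+N|x|)^{-5})$. By \eqref{eq:W},
\[
\Big|\frac{W^{1/2}(t,x)}{W^{1/2}(t,x')}-1\Big|\le2\,\frac{|x-x'|}{\ell}\,(1+N|x-x'|).
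\]
The product of these two bounds has integral $O((N\ell)^{-1})$. Apply Young's inequality.

\eqref{it:5}: Take $N=1/\ell$. By \eqref{it:4}, $\|\cR_Ng\|_W\lesssim\|g\|_W$, so $[\cR_Ng]_\ell\lesssim[g]_\ell$. For the remaining part fix $t_0$ and a point of $\Omega$, and let $\mathcal H=L^2((0,t_0\wedge\tau)\times\T_z,\ell^{-2}e^{(t-t_0)/\ell^2}\dd t\,\dd z)$. Then, with norms in $L^p(\T^2)$,
\[
\big\|(\rho_\ell*|\cR S_N^xg|_{\mathcal H}^2)^{1/2}\big\|_p\le\big\||\cR S^x_Ng|_{\mathcal H}\big\|_p\lesssim\big\||S^x_Ng|_{\mathcal H}\big\|_p\lesssim\big\|(\rho_\ell*|g|^2_{\mathcal H})^{1/2}\big\|_p,
\]
because the kernel of $S_N^x$ is $O(\rho_\ell)$. Integrate the $p$-th power over $t_0$ and $\Omega$.
\end{proof}

\begin{lemma}[Moments of an energy inequality]\label{l:mom}
There is $\eps_p>0$ with the following property. Let $X,I\ge0$ be bounded continuous processes on $[0,\tau]$, with $I$ nondecreasing, and let $X^*=\sup_{t\le\tau}X_t$. Let $D\geq0$ be a random variable and $\cM$ a continuous local martingale with $\cM_0=0$. If
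\[
X_t+I_t\le\tfrac14X^*+D+\cM_t\quad(t\le\tau),\qquad\langle\cM\rangle_\tau\le X^*(\eps_pI_\tau+D),
\]
then $\E(X^*+I_\tau)^{p/2}\lesssim\E D^{p/2}$.
\end{lemma}
\begin{proof}
Put $Z=X^*+I_\tau$. Then $Z\le4D+4\sup_t|\cM_t|$ and $\langle\cM\rangle_\tau^{1/2}\le2\eps_p^{1/2}Z+\eps_p^{-1/2}D$. Apply the Burkholder--Davis--Gundy (BDG) inequality and absorb $Z$.
\end{proof}

\section{Statement of the main results}\label{s:statement}

\subsection{Reformulation of the equations}
Put $U=(v,\theta)$. The constraints in \eqref{eq:intro} give $\p U=U$ and $u=u(U)=(v,-\int_0^z\nabla_x\cdot v\,\dd z')$. In particular,
\begin{equation}\label{eq:u}
\sup_z|u|\lesssim|v|_z+|\nabla v|_z,\qquad\|u\cdot\nabla U\|_2\lesssim\|U\|^2_{H^{1,(4,2)}}.
\end{equation}
Write $\Sigma_n\cdot\nabla U=((\sigma_n\cdot\nabla)v,\chi_n\cdot\nabla\theta)$. For $b\in\R^3$ let $\Sigma_n\otimes b$ be the triple of vector fields $(b^1\sigma_n,b^2\sigma_n,b^3\chi_n)$; the divergence acts on each member. For $\kappa\in\{0,1\}$ set
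\begin{gather*}
B_nU=\p[\Sigma_n\cdot\nabla U],\qquad\cA U=\Delta U+\frac\kappa2\,\p\nabla\cdot(\Sigma_n\otimes B_nU),\\
\cL U=\Big(\nabla_x\int_0^z\theta\,\dd z',\,0\Big),\quad z\in[0,1).
\end{gather*}
We study
\begin{equation}\label{eq:PE}
\dd U=\big(\cA U+\p[\cL U-u\cdot\nabla U]\big)\dd t+B_nU\,\dd\beta^n_t,\qquad U(0)=U_0.
\end{equation}
For $\kappa=0$ this is \eqref{eq:intro}. If $\kappa=1$ and $\sigma_n,\chi_n$ are deterministic and divergence-free, then $\cA=\Delta+\frac12\sum_nB_n^2$. In that case \eqref{eq:PE} is the usual It\^o form of \eqref{eq:intro} with Stratonovich noise, cf.\ \cite[Section 9]{A}.

\subsection{Main assumption and solutions}
\begin{assumption}\label{a:main}
Let $\kappa\in\{0,1\}$, $\g_0,\g_1,c_0\in(0,1)$, $M_0<\infty$, and put $\g=\g_0\wedge\g_1$.
\begin{enumerate}[{\rm(1)}]
\item The maps $\sigma_n,\chi_n:\R_+\times\Omega\times\T^3\to\R^3$ are progressively measurable.
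\item $\|\sigma\|_{C^{\g_0}(\T^3;\ell^2)}+\|\chi\|_{C^{\g_1}(\T^3;\ell^2)}\le M_0$ on $\R_+\times\Omega$.
\item If $\kappa=0$, then \eqref{eq:parabolicity} holds.
\end{enumerate}
\end{assumption}

This assumption is in force from now on. For $Y=\p Y\in H^1$ it gives
\begin{equation}\label{eq:coercive}
2\langle\cA Y,Y\rangle+\|BY\|_2^2=-2\|\nabla Y\|_2^2+(1-\kappa)\|BY\|_2^2\le-c_0\|\nabla Y\|_2^2.
\end{equation}

\begin{definition}\label{d:sol}
A \emph{global solution} of \eqref{eq:PE} is a progressively measurable process $U=\p U$ with paths in $C([0,\infty);L^2)\cap L^4_{\rm loc}([0,\infty);H^{1,(4,2)})$ which a.s.\ satisfies the integrated form of \eqref{eq:PE} in $H^{-1}$ for all $t\ge0$.
\end{definition}

All integrals make sense by \eqref{eq:u}. If $U$ is a solution and $\Gamma\in\F_0$, then $\one_\Gamma U$ is a solution with data $\one_\Gamma U_0$.

\subsection{Global well-posedness and regularity}
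Fix $q\in(\frac4{1+\g},4)$ and let
\[
\Bs=\big\{U\in B^{2/q}_{(q,2),q}(\T^3;\R^3):\p U=U\big\}.
\]
This space belongs to the critical scale of \cite{A}. By Lemma \ref{l:emb} it contains the data of Theorem \ref{t:intro}.

\begin{theorem}[Global existence, uniqueness and regularization]\label{t:global}
Let Assumption \ref{a:main} hold and let $U_0:\Omega\to\Bs$ be $\F_0$-measurable. Then \eqref{eq:PE} has a unique global solution $U$. Almost surely, $U\in C([0,\infty);\Bs)$ and \eqref{eq:reg} holds.
\end{theorem}

\begin{theorem}[Continuous dependence]\label{t:cont}
In the setting of Theorem \ref{t:global}, let $U_0^{(m)}\to U_0$ in probability in $\Bs$. Then the solutions satisfy $U^{(m)}\to U$ in probability in $C([0,T];\Bs)$ for every $T<\infty$.
\end{theorem}

\subsection{Open problems}
We use a positive H\"older exponent throughout, so merely bounded or merely continuous coefficients are not covered. Neither is the no-slip condition at the bottom, which is the second problem posed in \cite[Subsection 3.6]{A}. We also do not revisit the further variants treated in \cite{A}, such as lower-order terms and larger spaces of initial data.

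\section{Estimates for the linearized problem}\label{s:linear}
The maximal regularity estimate of \cite{A} uses the $z$-independence in \eqref{it:b}, so we need a replacement. Let $\tau\le T$ be a stopping time, and let $Y=\p Y$ solve
\begin{equation}\label{eq:lin}
\dd Y=(\cA Y+\p\ff)\,\dd t+B_nY\,\dd\beta^n_t\quad\text{on }[0,\tau].
\end{equation}
Only a priori estimates are needed. We therefore assume that $Y$ and $\ff$ are bounded by a deterministic constant in $H^4$ and $H^3$, respectively. This makes all norms finite, and the constant does not enter the estimates.

We first note that transport is almost skew-adjoint. For a weight $W$ of scale $\ell$ and $\eta\in(0,1]$,
\begin{equation}\label{eq:skew}
\Big(\sum_n\langle y,\Sigma_n\cdot\nabla y\rangle_W^2\Big)^{1/2}\lesssim\eta^\g\|y\|_W\|\nabla y\|_W+(\eta^{-1}+\ell^{-1})\|y\|_W^2.
\end{equation}
Indeed, $|\Sigma-S_{1/\eta}\Sigma|\lesssim\eta^\g$. For the part $S_{1/\eta}\Sigma_n$, write $y^i\nabla y^i=\frac12\nabla(y^i)^2$ and integrate by parts.

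\subsection{High frequencies}
\begin{lemma}\label{l:high}
Let $p\in(2,\infty)$ and $c\in[2,p]$. There are $N_*\ge A\ge2$ such that the following holds for $N\ge N_*$ and $L=A/N$. Let $\cT$ be the convolution with a finite real measure $\mu$ on $\T^3$ such that $\widehat\mu(k)=0$ for $|k|\le N$. Suppose that $\cT\ff=\nabla\cdot F+\cF$, and put
\[
\mathfrak m=\int|\x|^\g\,\dd|\mu|,\qquad y=\cT Y,\qquad E=(\rho_L*|y|_z^2)^{1/2}.
\]
Then each of the quantities
\begin{gather*}
[\nabla y]_L,\qquad N\|E\|_{L^p(\Omega\times(0,\tau)\times\T^2)},\\
N^{1-2/p}\Big\|\sup_{t\le\tau}\|E\|_p\Big\|_{L^p(\Omega)},\qquad N^{1-4/p}\Big\|\sup_{t\le\tau}\|E\|_\infty\Big\|_{L^p(\Omega)}
\end{gather*}
is bounded by a constant times
\begin{equation}\label{eq:rhs}
\begin{aligned}
&N^{1-2/p}\|y(0)\|_{L^p(\Omega;L^{(p,2)})}+\mathfrak m[\nabla Y]_L+[F]_L\\
&\qquad+N^{2/c-2/p-1}\|\cF\|_{L^p(\Omega;L^c(0,\tau;L^{(p,2)}))}.
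\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: The equation for $y$.} Let $\p'=I-\qq(I-S^x_{N/2})$. This is a self-adjoint contraction on $L^2$. Since $\qq$ acts only on modes with $k_z=0$, we have $\p'\cT=\p\cT=\cT\p$. Set $b_n=\cT B_nY$ and
\[
G_n=\cT(\Sigma_n\cdot\nabla Y)-\Sigma_n\cdot\nabla y,\qquad F_1=F+\tfrac\kappa2\big(\cT(\Sigma_n\otimes B_nY)-\Sigma_n\otimes b_n\big).
\]
Then $\p'y=y$, $\p'b_n=b_n$, and
\begin{equation}\label{eq:y}
\begin{aligned}
\dd y&=\big(\Delta y+\p'\nabla\cdot(\tfrac\kappa2\Sigma_n\otimes b_n+F_1)+\p'\cF\big)\dd t+b_n\,\dd\beta^n_t,\\
b_n&=\p'[\Sigma_n\cdot\nabla y+G_n].
\end{aligned}
\end{equation}
By the H\"older continuity of $\Sigma$,
\begin{equation}\label{eq:comm}
|G|+|F_1-F|\lesssim(|\cdot|^\g|\mu|)*(|\nabla Y|+|BY|).
\end{equation}
Hence $[G]_L+[F_1-F]_L\lesssim\mathfrak m[\nabla Y]_L$ by Lemma \ref{l:avg}\eqref{it:1} and \eqref{it:5}.

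\emph{Step 2: A weighted energy inequality.} Let $W$ have scale $L$ and center $(t_0,x_0)$. In this step the constants $C$ do not depend on $A$. By Lemma \ref{l:avg}\eqref{it:4}, $\|\p'g\|_W\le(1+C/A)\|g\|_W$ and
\begin{equation}\label{eq:almost}
|\langle\p'g,g'\rangle_W-\langle g,g'\rangle_W|\le CA^{-1}\|g\|_W\|g'\|_W\quad\text{whenever }\p'g'=g'.
\end{equation}
Next, $y=\Delta^{-1}(I-S_{N/2})\nabla\cdot\nabla y$, and the operator acting here on $\nabla y$ has a kernel of size $O(|\x|^{-2}(1+N|\x|)^{-5})$. By \eqref{eq:W} and Young's inequality,
\begin{equation}\label{eq:poincare}
L^{-1}\|y\|_W\le CA^{-1}\|\nabla y\|_W.
\end{equation}
Apply It\^o's formula to $\|y\|_W^2$ and integrate by parts. By \eqref{eq:poincare}, each term containing a derivative of $W$ carries a factor $1/A$. Using \eqref{eq:almost} with $g'=\partial_jy$ and with $g'=b_n$, we see that the drift is at most
\begin{align*}
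&-2\|\nabla y\|_W^2+(1-\kappa)\|b\|_W^2+\kappa\langle G_n,b_n\rangle_W+CA^{-1}\big(\|\nabla y\|_W^2+\|G\|_W^2\big)\\
&\qquad+C\|F_1\|_W\|\nabla y\|_W+C\|\cF\|_W\|y\|_W.
\end{align*}
If $\kappa=0$, then $\|b\|_W\le(1+C/A)(\sqrt{2-c_0}\,\|\nabla y\|_W+\|G\|_W)$. So for both values of $\kappa$ and large $A$,
\[
\dd\|y\|_W^2+\tfrac{c_0}2\|\nabla y\|_W^2\,\dd t\le C\big(\|F_1\|_W^2+\|G\|_W^2+\|\cF\|_W\|y\|_W\big)\dd t+2\langle y,b_n\rangle_W\,\dd\beta^n_t.
\]
Finally, \eqref{eq:almost}, \eqref{eq:skew} with $\eta=L$, and \eqref{eq:poincare} give
\[
\sum_n\langle y,b_n\rangle_W^2\le C\|y\|_W^2\big((A^{-1}+L^\g)^2\|\nabla y\|_W^2+\|G\|_W^2\big).
\]

\emph{Step 3: Conclusion.} Choose first $A$ and then $N_*$ so large that Lemma \ref{l:mom} applies on $[0,t_0\wedge\tau]$ with $X=\|y\|_W^2$, $I_t=\frac{c_0}2\int_0^t\|\nabla y\|_W^2$ and
\[
D=C\Big(\|y(0)\|_W^2+\int_0^{t_0\wedge\tau}\big(\|F_1\|_W^2+\|G\|_W^2\big)\dd t+\Big(\int_0^{t_0\wedge\tau}\|\cF\|_W\,\dd t\Big)^2\Big).
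\]
Integrating over $(t_0,x_0)$ gives, with norms in $L^p(\Omega\times\R_+\times\T^2)$,
\[
L^{-1}\|(X^*)^{1/2}\|+[\nabla y]_L\lesssim L^{-1}\|D^{1/2}\|.
\]
The right side is bounded by \eqref{eq:rhs}. For the term with $\cF$ this follows from Minkowski's inequality in $x_0$ and Young's inequality in $t_0$. It remains to note that $E(t,x)^2\lesssim X^*(t_0,x_0)$ whenever $t\le\tau$, $0\le t_0-t\le L^2$ and $|x-x_0|\le L$. Taking $(t_0,x_0)=(t,x)$, averaging over $t_0$, and averaging over $(t_0,x_0)$ give the three bounds on $E$.
\end{proof}

\subsection{Maximal regularity in Besov spaces}
\begin{proposition}\label{p:smr}
Let $p\in(2,\infty)$, $s\in(0,\g)$, $\zeta\in\{2,p\}$ and $B^a=B^a_{(p,\zeta),p}$. For all sufficiently large $N_0$, with a constant independent of $N_0$,
\begin{align*}
&\E\sup_{t\le\tau}\|Y\|^p_{B^{1+s-2/p},N_0}+\E\int_0^\tau\|Y\|^p_{B^{1+s},N_0}\dd t\\
&\quad\lesssim\E\|Y(0)\|^p_{B^{1+s-2/p},N_0}+\E\|\ff\|^p_{L^\zeta(0,\tau;B^{s-1+2/\zeta-2/p})}+N_0^{4p}\,\E\int_0^\tau\|Y\|_2^p\,\dd t.
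\end{align*}
\end{proposition}
\begin{proof}
Let $y=P_NY$ with $N$ large. We claim that, for $c=\zeta$,
\begin{equation}\label{eq:block}
\begin{aligned}
&N^{p-2}\,\E\sup_{t\le\tau}\|y\|^p_{(p,\zeta)}+N^p\,\E\int_0^\tau\|y\|^p_{(p,\zeta)}\dd t\lesssim N^{p-2}\,\E\|y(0)\|^p_{(p,\zeta)}\\
&\qquad+N^{-\g p}\,\E\int_0^\tau\|\nabla Y\|^p_{(p,\zeta)}\dd t+N^{2p/c-2-p}\,\E\|P_N\ff\|^p_{L^c(0,\tau;L^{(p,\zeta)})}.
\end{aligned}
\end{equation}
For $\zeta=2$ this holds for all $c\in[2,p]$. Indeed, apply Lemma \ref{l:high} with $\cT=P_N$ and $F=0$. Here $\mathfrak m\lesssim N^{-\g}$, and $|y|_z\lesssim E$ because $y=S^x_{4N}y$.

Now let $\zeta=c=p$. In \eqref{eq:y} we may write $\p=I-\qq$ in place of $\p'$, and regard the terms containing $\qq$ as forcing. Thus \eqref{eq:y} holds with $\p'$ replaced by $I$ and with new data $F_1'$, $G'$, $\p P_N\ff$. Since $\|\qq g\|_p\lesssim\|g\|_{(p,2)}$, \eqref{eq:comm} gives
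\[
\|F_1'\|_p+\|G'\|_p\lesssim N^{-\g}\|\nabla Y\|_p+N\|y\|_{(p,2)}.
\]
The last term is controlled by \eqref{eq:block} with $\zeta=2$, $c=p$. Now repeat Steps 2 and 3 of the previous proof, with $\rho_L(x)$ replaced by the normalized weight proportional to $(1+|\x|/L)^{-4}$ on $\T^3$. The independence of $W$ from $z$ was used there only to commute $W$ with $\p'$, which is now the identity. This proves \eqref{eq:block}.

Multiply \eqref{eq:block} by $N^{sp}$ and sum over $N>N_0$. For the term with $\ff$ use Minkowski's inequality and $c\le p$. The term with $\nabla Y$ receives the factor $N_0^{(s-\g)p}$. Since $\|\nabla Y\|_{(p,\zeta)}\lesssim\|Y\|_{B^{1+s},N_0}+N_0^4\|Y\|_2$ by \eqref{eq:low}, its tail part can be absorbed.
\end{proof}

\section{Global well-posedness -- Proofs of Theorems \ref{t:global} and \ref{t:cont}}\label{s:global}
For $j\ge1$, the $j$-th \emph{regularized problem} is \eqref{eq:PE} with two changes. The coefficients $\sigma,\chi$ are convolved with a nonnegative mollifier of width $1/j$, and $\cL$ is replaced by $\cL_j=S_j^z\cL$. Assumption \ref{a:main} still holds with the same constants. Moreover, $|\cL_jU|_z\lesssim|\nabla U|_z$ and $\|\cL_j-\cL\|_{H^1\to L^2}\lesssim j^{-1/2}$. The latter holds because the $k$-th vertical Fourier coefficient of $\int_0^zg\,\dd z'$ is $O(|g|_z/|k|)$.

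Fix $T<\infty$. A \emph{smooth solution} $(U,\tau)$ consists of a stopping time $\tau\le T$ and a solution $U$ on $[0,\tau]$ of one of the regularized problems. We require $U$ to be continuous in $H^4$ and bounded there by a deterministic constant. No estimate below depends on this constant or on $j$. By \eqref{eq:coercive}, $\nabla\cdot u=0$, and the Gronwall and BDG inequalities,
\begin{equation}\label{eq:energy}
\E\,\mathcal E_\tau\lesssim\E\|U(0)\|_2^2,\qquad\text{where}\quad\mathcal E_\tau=\sup_{t\le\tau}\|U\|_2^2+\int_0^\tau\|U\|_{H^1}^2\,\dd t.
\end{equation}
The next lemma is the core of the paper. Its proof is given in Section \ref{s:energy}. We write $\Psi(x,z)=\int_0^zv(x,z')\,\dd z'$.

\begin{lemma}[Main a priori estimate]\label{l:main}
Let $\alpha\in(0,\g]$ and $R\geq1$, and set $\vartheta=\alpha/12$, $p=100/\alpha$. Consider all smooth solutions with
\begin{equation}\label{eq:R}
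\mathcal E_\tau\le R\quad\text{and}\quad\|U(0)\|_{C^\alpha}\le R\quad\text{a.s.}
\end{equation}
Then the random variables $\sup_{t\le\tau}\big(\|U\|_p+\|\Psi\|_{C^\vartheta(\T^2\times[0,1])}\big)$ are bounded in probability. The bound depends only on $\alpha$, $R$, $T$ and the constants in Assumption \ref{a:main}.
\end{lemma}

\subsection{Uniform estimates for smooth solutions}
\begin{lemma}\label{l:unif}
Let $\cK\subset\Bs$ be compact, and let $t_*>0$, $s_0\in(0,\g_0)$, $s_1\in(0,\g_1)$. Uniformly over all smooth solutions with $U(0)\in\cK$ a.s., the following hold.
\begin{enumerate}[{\rm(1)}]
\item\label{it:u1} $\|U\|_{L^4(0,\tau;H^{1,(4,2)})}$ is bounded in probability.
\item\label{it:u2} $\sup_{t_*\le t\le\tau}(\|v\|_{C^{1+s_0}}+\|\theta\|_{C^{1+s_1}})$ is bounded in probability.
\item\label{it:u3} $\sup_{t\le\tau}\|U\|_{\Bs,N}\to0$ in probability as $N\to\infty$.
\end{enumerate}
\end{lemma}

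\begin{proof}
Fix a small $\eta>0$. We will discard a few events of probability $O(\eta)$. By \eqref{eq:energy}, after decreasing $\tau$ on such an event, we may assume $\mathcal E_\tau\le R$ with $R=R(\eta,\cK,T)\ge1$.

\emph{Step 1: The initial layer.} Here $B^a=B^a_{(q,2),q}$, and implicit constants do not depend on $\eta$. Choose a large $N_0$ with $\sup_{g\in\cK}\|g\|_{\Bs,N_0}\le\eta^2$. Then choose $t_2\in(0,t_*]$ with $N_0^4R\,t_2^{1/4}\le\eta^2$, and let
\[
\tau_0=\inf\{t:\|U\|_{L^4(0,t;H^{1,(4,2)})}\ge\eta\}\wedge t_2\wedge\tau.
\]
By \eqref{eq:u}, $\ff=\cL_jU-u\cdot\nabla U$ satisfies $\|\ff\|_{L^2(0,\tau_0;L^2)}\lesssim\eta^2$. Apply Proposition \ref{p:smr} on $[0,\tau_0]$ with $p=q$, $\zeta=2$ and $s=\frac4q-1\in(0,\g)$. Since $L^2\embed B^{2/q-1}$, we get $\E Z^q\lesssim\eta^{2q}$ for
\[
Z=\sup_{t\le\tau_0}\|U\|_{B^{2/q},N_0}+\Big(\int_0^{\tau_0}\|U\|^q_{B^{4/q},N_0}\dd t\Big)^{1/q}.
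\]
Lemma \ref{l:emb}, applied to $\sum_{N>N_0}P_NU$, gives $\|U\|_{L^4(0,\tau_0;H^{1,(4,2)})}\lesssim Z+\eta^2$. Hence, outside an event of probability $O(\eta^q)$,
\begin{equation}\label{eq:layer}
\tau_0=t_2\wedge\tau\qquad\text{and}\qquad Z\le\eta.
\end{equation}

\emph{Step 2: Restart.} From now on constants may depend on $\eta$ and $\cK$. Let $\alpha=\frac2q-\frac12\in(0,\g)$. By Lemma \ref{l:emb} and \eqref{eq:low}, $\E\int_0^{\tau_0}\|U\|^q_{C^\alpha}\dd t\lesssim1$. So there is a deterministic $t_1\in(0,t_2/2)$ with $\E[\one_{\tau_0>t_1}\|U(t_1)\|^q_{C^\alpha}]\lesssim1$. For large $R'$, the event
\[
\Gamma=\{\tau_0>t_1,\ \|U(t_1)\|_{C^\alpha}\le R'\}\in\F_{t_1}
\]
contains $\{\tau\ge t_2\}$ up to probability $O(\eta)$. The pair $(\one_\Gamma U(t_1+\cdot),\one_\Gamma(\tau-t_1))$ is a smooth solution for the shifted filtration, and Lemma \ref{l:main} applies to it. In Step 3 we denote this pair by $(U,\tau)$. After decreasing $\tau$ once more on an event of probability at most $\eta$, we may assume
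\begin{equation}\label{eq:good}
\|U\|_p+\|\Psi\|_{C^\vartheta}\lesssim1\quad\text{on }[0,\tau].
\end{equation}

\emph{Step 3: Bootstrap under \eqref{eq:good}.} The function $\psi=\Psi-z\overline v$ is periodic, and $\|\psi\|_{C^\vartheta(\T^3)}+\|\overline v\|_\infty\lesssim1$. As $v=\overline v+\partial_z\psi$ and $w=-\nabla_x\cdot\psi$, we have $u\cdot\nabla Y=\overline v\cdot\nabla_xY+\mathcal D(\psi,Y)$. Here, componentwise,
\[
\mathcal D(\psi,Y)=\partial_z\psi\cdot\nabla_xY-(\nabla_x\cdot\psi)\,\partial_zY=\partial_z(\psi\cdot\nabla_xY)-\nabla_x\cdot(\psi\,\partial_zY).
\]
Let $r\ge p$, $s=\vartheta/4$ and $B^a=B^a_{(r,r),r}$. The process $Y=tU$ solves \eqref{eq:lin} with $Y(0)=0$ and $\ff=U+\cL_jY-u\cdot\nabla Y$. For $J\geq1$, use the first form of $\mathcal D$ for $S_J\psi$ and the second for $\psi-S_J\psi$. Functions in $C^{\vartheta/2}$ are multipliers on $B^s$, and $L^p\embed B^{s-1}$. Therefore
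\[
\|\ff\|_{B^{s-1}}\lesssim1+J\|\nabla Y\|_r+J^{-\vartheta/2}\|Y\|_{B^{1+s}}.
\]
Choose $J$ large, and then use $\|\nabla Y\|_r\le\eps\|Y\|_{B^{1+s}}+C_\eps\|Y\|_2$ with $\eps$ small. Proposition \ref{p:smr} and \eqref{eq:low} give $\E\int_0^\tau\|tU\|^r_{B^{1+s}}\dd t\lesssim1$. Thus $tU$, $t\nabla U$ and $tu$ are bounded in $L^r(\Omega\times(0,\tau)\times\T^3)$ for every $r<\infty$.

The same then holds for the forcing $2tU+t^2\cL_jU-(tu)\cdot\nabla(tU)$ of $t^2U$. In \eqref{eq:lin} velocity and temperature are decoupled. So we may apply Proposition \ref{p:smr} to $(t^2v,0)$ with any $s<\g_0$, and to $(0,t^2\theta)$ with any $s<\g_1$. Since $B^{1+s-2/r}\embed C^{1+s-5/r}$, for large $r$ we obtain
\[
\E\sup_{t\le\tau}\big(\|t^2v\|_{C^{1+s_0}}+\|t^2\theta\|_{C^{1+s_1}}\big)^r\lesssim1.
\]

\emph{Step 4: Conclusion.} Return to the original time variable and recall that $t_2-t_1\ge t_2/2$. Outside an event of probability $O(\eta)$, \eqref{eq:layer} holds and $\|v\|_{C^{1+s_0}}+\|\theta\|_{C^{1+s_1}}\le C_\eta$ on $[t_2,\tau]$. In particular, $\|U\|_{\Bs,N}\le C'_\eta N^{2/q-1}$ on that interval. As $\eta$ is arbitrary, all three claims follow.
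\end{proof}

\subsection{Stability}
\begin{lemma}\label{l:stab}
Let each of $U,U'$ be a global solution of \eqref{eq:PE} or of a regularized problem, with coefficients $(\Sigma,\cL)$ and $(\Sigma',\cL')$. Put $V=U-U'$ and $\mathfrak d=\sup|\Sigma-\Sigma'|+\|\cL-\cL'\|_{H^1\to L^2}$. Let $\tau\le T$ be a stopping time such that $U$ and $U'$ have norm at most $R$ in $L^4(0,\tau;H^{1,(4,2)})$. Then
\[
\E\sup_{t\le\tau}\|V\|_2^2+\E\int_0^\tau\|\nabla V\|_2^2\,\dd t\le C_R\big(\E\|V(0)\|_2^2+\mathfrak d^2\big).
\]
\end{lemma}
\begin{proof}
We have $\langle u'\cdot\nabla V,V\rangle=0$. By \eqref{eq:u} and Ladyzhenskaya's inequality on $\T^2$, applied to $|V|_z$,
\[
|\langle u(V)\cdot\nabla U,V\rangle|\lesssim\|V\|_{H^1}\|\nabla U\|_{(4,2)}\|V\|_{(4,2)}\lesssim\|\nabla U\|_{(4,2)}\|V\|_{H^1}^{3/2}\|V\|_2^{1/2}.
\]
It\^o's formula and \eqref{eq:coercive} therefore give
\[
\dd\|V\|_2^2+\tfrac{c_0}2\|\nabla V\|_2^2\,\dd t\le C\big(1+\|\nabla U\|^4_{(4,2)}\big)\|V\|_2^2\,\dd t+C\mathfrak d^2\|U'\|_{H^1}^2\dd t+\dd\cM,
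\]
where $\dd\langle\cM\rangle\lesssim\|V\|_2^2(\|\nabla V\|_2^2+\mathfrak d^2\|U'\|^2_{H^1})\dd t$. Multiply by $\exp(-C\int_0^t(1+\|\nabla U\|^4_{(4,2)}))$, which is bounded below on $[0,\tau]$. After localization, taking expectations bounds the gradient term. The BDG inequality then bounds the supremum.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{t:global}]
Uniqueness follows from Lemma \ref{l:stab}. The law of $U_0$ is tight, so up to a null set $\Omega$ is a countable disjoint union of events in $\F_0$ on which $U_0$ has relatively compact range. By gluing, we may assume that $U_0$ takes values in a compact set. Then all the $S_jU_0$ take values in one compact set $\cK\subset\Bs$.

\emph{Step 1: The regularized problems have global solutions.} Fix $j$; constants in this step may depend on it. We use the variational theory \cite[Theorems 4.2.4 and 4.2.5]{LR}. On a Gelfand triple $\mathsf V\subset\mathsf H\subset\mathsf V^*$, an equation with a bounded coercive linear part and a globally Lipschitz drift $\mathsf H\to\mathsf V^*$ has a unique solution with paths in $C([0,T];\mathsf H)\cap L^2(0,T;\mathsf V)$, and It\^o's formula holds for $\|\cdot\|_{\mathsf H}^2$.

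Take $\mathsf V=\p H^5$ and $\mathsf H=\p H^4$. Derivatives commute with $\p$, and their commutators with the smooth coefficients are of lower order. So \eqref{eq:coercive} gives coercivity. The map $U\mapsto\cL_jU-u\cdot\nabla U$ is Lipschitz from bounded subsets of $H^4$ to $H^3$. By truncation we get a solution $U^j$ with data $S_jU_0$ on $[0,\tau_\infty)$. Here $\tau_\infty=\lim_m\tau_m>0$, and $\tau_m$ is the exit time from the ball of radius $m$ in $H^4$.

Lemma \ref{l:unif}\eqref{it:u2}, applied to $(U^j,\tau_m\wedge T)$ for all $m$ and $t_*$, shows that $\sup_{t<\tau_\infty\wedge T}\|U^j\|_{C^1}<\infty$ a.s. Next, $\|u\cdot\nabla U\|_{H^3}\lesssim\|U\|_{C^1}\|U\|_{H^4}$. Let $\tau'$ be the exit time from a ball in $C^1$. Then It\^o's formula and Gronwall's lemma bound $\E\|U^j(\tau_m\wedge\tau'\wedge T)\|^2_{H^4}$ uniformly in $m$. It follows that $\tau_\infty\ge T$ a.s., for every $T$.

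\emph{Step 2: Passage to the limit.} By Lemmas \ref{l:stab} and \ref{l:unif}\eqref{it:u1}, $(U^j)$ is Cauchy in probability in $C([0,T];L^2)\cap L^2(0,T;H^1)$. By \eqref{eq:low} and Lemma \ref{l:unif}\eqref{it:u3}, it is also Cauchy in probability in $C([0,T];\Bs)$. By lower semicontinuity, the limit $U$ inherits all the bounds of Lemma \ref{l:unif}, with $\tau=T$. We have $u^j\cdot\nabla U^j\to u\cdot\nabla U$ in probability in $L^1((0,T)\times\T^3)$, and the linear terms converge as well. Testing against smooth functions shows that $U$ is a global solution.

\emph{Step 3: Regularity.} The first line of \eqref{eq:reg} follows from Lemma \ref{l:unif}\eqref{it:u2} and interpolation with the continuity in $L^2$. For the second, localize to a stochastic interval $[t_*,\tau]$ on which $\|U\|_{C^{1+s}}\le R$, for some $s\in(0,\g)$. There $|BU|\lesssim1$ and $|U-S_NU|\lesssim N^{-1}$, and $S_N$ applied to the drift is $O(N)$ in $L^\infty$. By BDG, the stopped process satisfies
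\[
\|U(t,\x)-U(t',\x')\|_{L^r(\Omega)}\lesssim|\x-\x'|+N^{-1}+N|t-t'|+|t-t'|^{1/2}
\]
for all $r<\infty$. Take $N=|t-t'|^{-1/2}$ and apply Kolmogorov's criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cont}]
The laws of the $U_0^{(m)}$ are uniformly tight in $\Bs$. By uniqueness and Step 2 above, assertions \eqref{it:u1} and \eqref{it:u3} of Lemma \ref{l:unif} hold for $U^{(m)}$ uniformly in $m$. Apply Lemma \ref{l:stab} on the events $\{\|U_0^{(m)}-U_0\|_2\le1\}$. This gives convergence in probability in $C([0,T];L^2)$, and \eqref{eq:low} upgrades it to $C([0,T];\Bs)$.
\end{proof}

\section{Energy and pressure estimates -- Proof of Lemma \ref{l:main}}\label{s:energy}
Let $\alpha,\vartheta,p$ be as in Lemma \ref{l:main}, and let $(U,\tau)$ be a smooth solution satisfying \eqref{eq:R}. As $\alpha\le\g$, we may assume $\g=\alpha$. Implicit constants may depend on $R$. We write $\iint$ for the integral over $(0,\tau)\times\T^3$.

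\subsection{Preparation}
Let $f_n=\qq[\Sigma_n\cdot\nabla U]$, which is the gradient of the turbulent pressure. Put $\Theta=S^z_j\int_0^z\theta\,\dd z'$ and
\begin{equation}\label{eq:pi}
\pi=\sum_{i,k=1}^2\partial_i\partial_k\Delta_x^{-1}\Big(\tfrac\kappa2\,\overline{\sigma_n^k(\sigma_n\cdot\nabla v^i)}-\tfrac\kappa2\,\overline{\sigma^k_n}\,f_n^i+\overline\Theta\,\delta_{ik}-\overline{v^iv^k}\Big).
\end{equation}
Writing out the projections, we find that each component $\xi=U^i$ solves a scalar equation
\begin{equation}\label{eq:scalar}
\dd\xi=\big(\nabla\cdot(a\nabla\xi+F)-u\cdot\nabla\xi\big)\dd t+(\varsigma_n\cdot\nabla\xi+G_n)\,\dd\beta^n_t,\qquad a=I+\tfrac\kappa2\varsigma_n\otimes\varsigma_n.
\end{equation}
For $i=1,2$ we have $\varsigma=\sigma$, $G_n=-f_n^i$ and $F=(\Theta-\pi)\mathbf e_i-\frac\kappa2f^i_n\sigma_n$. For $i=3$ we have $\varsigma=\chi$ and $F=G=0$. In all cases $2a-\varsigma_n\otimes\varsigma_n\ge c_0I$ and
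\begin{equation}\label{eq:nu}
|F|^2+|G|^2\lesssim\nu,\qquad\text{where}\quad\nu=|f|^2+\pi^2+e^2,\quad e=|U|_z.
\end{equation}
The function $\nu$ does not depend on $z$. Since $|\nabla_xe|\le|\nabla U|_z$, Ladyzhenskaya's inequality and \eqref{eq:R} give
\begin{equation}\label{eq:mass}
\iint e^4\lesssim1,\qquad\iint\nu\lesssim\iint\big(|\nabla U|^2+e^2+e^4\big)\lesssim1.
\end{equation}
Finally, let $h\ge0$ be the continuous adapted process on $[0,\tau]\times\T^2$ defined by
\[
\partial_th-\Delta_xh=\nu,\qquad h(0)=0.
\]

\subsection{From the heat potential to $L^p$}
\begin{lemma}\label{l:Lp}
If $h\le H$ on $[0,\tau]\times\T^2$ for a constant $H\ge1$, then
\[
\E\sup_{t\le\tau}\|U\|_p^p\lesssim H^{p/2-1},
\]
with a constant independent of $H$.
\end{lemma}

\begin{proof}
\emph{Step 1: The $L^p$-balance.} Put $Z=\sup_{t\le\tau}\|U\|_p^p+\sum_i\iint|U^i|^{p-2}|\nabla U^i|^2$. By It\^o's formula, \eqref{eq:scalar} and \eqref{eq:nu},
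\[
\dd\|\xi\|_p^p+c\int|\xi|^{p-2}|\nabla\xi|^2\,\dd t\le C\int|\xi|^{p-2}\nu\,\dd t+\dd\cM,
\]
with $\dd\langle\cM\rangle\lesssim\|\xi\|_p^p\int|\xi|^{p-2}(|\nabla\xi|^2+\nu)\,\dd t$. Taking expectations first, and then using BDG, we get
\begin{equation}\label{eq:Z}
\E Z\lesssim1+\sum_i\E\iint|U^i|^{p-2}\nu.
\end{equation}

\emph{Step 2: A weighted $L^{p-2}$-balance.} Let $m=p-2$ and $\phi(r)=1+\eta(2-r)^2$, with $\eta\in(0,\frac14]$ to be chosen. On $[0,1]$ we have $1\le\phi\le2$, $-4\eta\le\phi'\le-2\eta$ and $\phi''=2\eta$. Apply It\^o's formula to $\int\phi(h/H)|\xi|^m$, insert the equation for $h$, and integrate by parts. Since $h$ does not depend on $z$, the vertical velocity drops out. We obtain
\begin{align*}
&\dd\int\phi(h/H)|\xi|^m+\int\Big(c|\xi|^{m-2}|\nabla\xi|^2+\frac{2\eta}H|\xi|^m\nu+\frac{2\eta}{H^2}|\xi|^m|\nabla h|^2\Big)\dd t\\
&\le C\int\Big(|\xi|^{m-2}\nu+\frac\eta H|\xi|^{m-1}(|\nabla\xi|+\nu^{1/2})|\nabla h|+\frac1H|\xi|^m|v||\nabla h|\Big)\dd t+\dd\cM,
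\end{align*}
where $\cM$ is a martingale and $c,C$ do not depend on $\eta$ or $H$. The middle term on the right is at most
\[
\frac\eta{H^2}|\xi|^m|\nabla h|^2+C^2\eta\,|\xi|^{m-2}(|\nabla\xi|^2+\nu).
\]
Fix $\eta$ with $C^2\eta\le c$. Young's inequality gives $(C+c)|\xi|^{m-2}\le\frac\eta H|\xi|^m+C'H^{m/2-1}$. Take expectations, multiply by $H$ and use \eqref{eq:mass}:
\begin{equation}\label{eq:trace}
\E\iint|\xi|^{p-2}\nu\lesssim H^{p/2-1}+\E\iint|U|^{p-1}|\nabla h|.
\end{equation}

\emph{Step 3: Conclusion.} Let $g=(\sum_i\overline{|U^i|^p})^{1/2}$. Then $|\nabla_xg|^2\lesssim\sum_i\overline{|U^i|^{p-2}|\nabla U^i|^2}$, so $\iint g^4\lesssim Z^2$ by Ladyzhenskaya's inequality. Testing the equation for $h$ with $h$ gives $\iint|\nabla h|^2\le\iint h\nu\lesssim H$. H\"older's inequality in $z$ gives
\[
\overline{|U|^{p-1}}\lesssim g^{\frac{2(p-3)}{p-2}}\,e^{\frac2{p-2}}.
\]
The two exponents add up to $2$. Placing $g$ and $e$ in $L^4$ and $\nabla h$ in $L^2$, we find
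\[
\iint|U|^{p-1}|\nabla h|\lesssim Z^{\frac{p-3}{p-2}}H^{1/2}\le\eps Z+C_\eps H^{p/2-1}.
\]
Combine this with \eqref{eq:Z} and \eqref{eq:trace}, and choose $\eps$ small.
\end{proof}

\subsection{From $L^p$ to decay of the pressure}
\begin{lemma}[Morrey-type estimate]\label{l:morrey}
Let $\Lambda\ge1$ and $M=\Lambda^{1-2/p}$. Suppose that $\|U\|_p\le M$ on $[0,\tau]$, and put
\[
\cN=1+\|U\|_{L^p(\Omega\times(0,\tau);L^{(p,4)})}.
\]
There is $\lambda_0\ge1$ such that, for $\lambda\ge\lambda_0$ and $\ell=(\lambda\Lambda)^{-1}$,
\[
[\nabla U]_\ell\lesssim\ell^{-1}\cN,\qquad[\nu^{1/2}]_\ell\lesssim\lambda^{-\vartheta}\ell^{-1}\cN.
\]
Neither $\lambda_0$ nor the implicit constants depend on $\Lambda$.
\end{lemma}

\begin{proof}
\emph{Step 1: The quadratic term.} Let $e_4(x)=\|U(x,\cdot)\|_{L^4(\T)}$. Since $\rho_\ell*e_4^p\lesssim\ell^{-2}M^p$,
\[
\rho_\ell*e_4^4\le(\rho_\ell*e_4^p)^{4/p}\lesssim(\ell^{-2/p}M)^2(\rho_\ell*e_4^p)^{2/p}.
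\]
Jensen's inequality in time then gives
\begin{equation}\label{eq:quad}
[\,|U|^2]_\ell\lesssim\ell^{-2/p}M\cN=\lambda^{-(1-2/p)}\ell^{-1}\cN.
\end{equation}

\emph{Step 2: A horizontal Caccioppoli inequality.} Let $W$ be a weight of scale $\ell$. As $W$ does not depend on $z$,
\[
2|\langle u\cdot\nabla U,U\rangle_W|=\Big|\int|U|^2\,v\cdot\nabla_xW\Big|\lesssim\ell^{-2}\|U\|_W^2+\||U|^2\|_W^2.
\]
So It\^o's formula and \eqref{eq:scalar} give
\[
\dd\|U\|_W^2+\tfrac{c_0}2\|\nabla U\|_W^2\,\dd t\le C\big(\ell^{-2}\|U\|_W^2+\||U|^2\|_W^2+\|\nu^{1/2}\|_W^2\big)\dd t+\dd\cM.
\]
By \eqref{eq:skew},
\[
\dd\langle\cM\rangle\lesssim\|U\|_W^2\big(\eta^{2\alpha}\|\nabla U\|_W^2+(\eta\ell)^{-2}\|U\|_W^2+\|\nu^{1/2}\|_W^2\big)\dd t.
\]
Fix $\eta$ so small that Lemma \ref{l:mom} applies, and integrate over the center of $W$. With \eqref{eq:quad} and $\|U(0)\|_\infty\le R$, this yields
\begin{equation}\label{eq:cacc}
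[\nabla U]_\ell\lesssim\ell^{-1}\cN+[\nu^{1/2}]_\ell.
\end{equation}

\emph{Step 3: Low vertical and high horizontal frequencies.} Let $N\ge N_*$, $L=A/N$ and $1\le K\le N$. We apply Lemma \ref{l:high} with
\[
\cT=(I-S_N^x)S_K^z,\qquad y=\cT U,\qquad\ff=\cL_jU-u\cdot\nabla U.
\]
Here $\mathfrak m\lesssim K^{-\alpha}$ and $\|y(0)\|_\infty\lesssim N^{-\alpha}$. Write
\[
u\cdot\nabla U=v\cdot\nabla_xU+(\nabla_x\cdot v)U+\partial_z(wU).
\]
The operators $S_K^z:L^1(\T)\to L^2(\T)$ and $\partial_zS^z_K:L^2(\T)\to L^2(\T)$ have norm $O(K)$, and $\sup_z|w|\lesssim|\nabla U|_z$. Hence
\[
|S_K^z\ff|_z\lesssim K(1+e)|\nabla U|_z.
\]
We have $\cT\ff=\nabla_x\cdot F$ with $F=\nabla_x\Delta_x^{-1}(I-S_N^x)S_K^z\ff$. The kernel of $\nabla_x\Delta_x^{-1}(I-S^x_N)$ is $O(|x|^{-1}(1+N|x|)^{-5})$. Let $W$ have scale $L$ and let $p'=p/(p-1)<2$. By \eqref{eq:W} and the inequalities of Young and H\"older,
\begin{align*}
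\|F\|_W&\lesssim K\,\big\||x|^{-1}(1+N|x|)^{-3}\big\|_{L^{p'}(\T^2)}\|1+e\|_p\|\nabla U\|_W\\
&\lesssim KN^{2/p-1}M\,\|\nabla U\|_W.
\end{align*}
Therefore \eqref{eq:rhs}, with $\cF=0$, is bounded by a constant times
\begin{equation}\label{eq:KN}
N^{1-\alpha}+\big(K^{-\alpha}+K(\Lambda/N)^{1-2/p}\big)[\nabla U]_L.
\end{equation}

Now choose $K=\lambda^{1/4}$ and $N=\lambda^{1-\vartheta}\Lambda$, which is allowed for large $\lambda$. Then $L/\ell=A\lambda^\vartheta$ and $(\Lambda/N)^{1-2/p}\le\lambda^{-1/2}$. Recall that $\alpha/4=3\vartheta$, and that $[\nabla U]_L\lesssim[\nabla U]_\ell$ by Lemma \ref{l:avg}\eqref{it:2}. Thus $[\nabla y]_L\lesssim\lambda^{-3\vartheta}(\ell^{-1}+[\nabla U]_\ell)$. Passing from the scale $L$ to $\ell$ costs a factor $\lambda^{2\vartheta}$, by the same lemma. Also $[\nabla S_N^xS_K^zU]_\ell\lesssim N\cN=\lambda^{-\vartheta}\ell^{-1}\cN$. Altogether,
\begin{equation}\label{eq:lowz}
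[\nabla S_K^zU]_\ell\lesssim\lambda^{-\vartheta}\big(\ell^{-1}\cN+[\nabla U]_\ell\big).
\end{equation}

\emph{Step 4: The pressure.} Let $\mathsf c$ be bounded in $C^\alpha(\T^3;\ell^2)$. Since $S_K^z$ is symmetric, for every first-order derivative $\partial$,
\[
\overline{\mathsf c\,\partial v}=\overline{(\mathsf c-S_K^z\mathsf c)\,\partial v}+\overline{\mathsf c\,\partial S_K^zv},\qquad\text{so}\qquad|\overline{\mathsf c\,\partial v}|\lesssim K^{-\alpha}|\nabla U|_z+|\nabla S_K^zU|_z.
\]
Hence $[\,\overline{\mathsf c\,\partial v}\,]_\ell$ is bounded by the right side of \eqref{eq:lowz}. The field $f$ and the first term in \eqref{eq:pi} are Riesz multipliers applied to such averages. The second term in \eqref{eq:pi} is controlled by $f$, the third by $[e]_\ell\le\cN\le\lambda^{-1}\ell^{-1}\cN$, and the fourth by \eqref{eq:quad}. Lemma \ref{l:avg}\eqref{it:5} gives
\[
[\nu^{1/2}]_\ell\lesssim\lambda^{-\vartheta}\big(\ell^{-1}\cN+[\nabla U]_\ell\big).
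\]
Insert this into \eqref{eq:cacc}. For large $\lambda$ the finite quantity $[\nabla U]_\ell$ can be absorbed, and both claims follow.
\end{proof}

\subsection{Proof of Lemma \ref{l:main}}
\begin{proof}[Proof of Lemma \ref{l:main}]
For dyadic $\Lambda$ with $M=\Lambda^{1-2/p}>R$, let
\[
\tau_\Lambda=\inf\{t:\|U(t)\|_p\ge M\}\wedge\tau.
\]
Lemma \ref{l:morrey} applies to $(U,\tau_\Lambda)$. Let $\cN_\Lambda$ be the corresponding value of $\cN$, and put $\eps_\Lambda=\Lambda^{4-p}\cN_\Lambda^p$.

\emph{Step 1: $\sum_\Lambda\eps_\Lambda\lesssim1$.} Let $b=2p/(p-2)$, so that $\Lambda^{4-p}=M^{b-p}$. Interpolate $L^4(\T_z)$ between $L^2$ and $L^p$. The exponent of the $L^2$-norm is at least $\frac13$, and $\|e\|_p\le\|U\|_p\leq M$ on $[0,\tau_\Lambda]$. So $\|U\|_{(p,4)}\le\|e\|_p^{1/3}M^{2/3}$ there, and
\[
\eps_\Lambda\lesssim\Lambda^{4-p}+\E\int_0^\tau\|e\|_p^b\,\Big(\frac{\|e\|_p}M\Big)^{p/3-b}\one_{\|e\|_p\le M}\,\dd t.
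\]
As $p/3>b$, the sum over $\Lambda$ under the integral is geometric. The Gagliardo--Nirenberg inequality on $\T^2$ gives $\|e\|_p^b\lesssim\|U\|_2^{b-2}\|U\|^2_{H^1}$. The claim follows from \eqref{eq:R}.

\emph{Step 2: Bound on $h$.} Fix $\delta\in(0,1)$, and form $\cG_\ell$ and $[\cdot]_\ell$ with $\tau_\Lambda$. For times up to $T$, the heat kernel of $\T^2$ is bounded by $C\sum_\ell\ell^2k_\ell$, the sum being over dyadic $\ell\le1$. Hence
\[
h^{1/2}\lesssim\sum_\ell\ell\,(\cG_\ell\nu)^{1/2}\quad\text{on }[0,\tau_\Lambda]\times\T^2.
\]
By \eqref{eq:mass}, $\cG_\ell\nu\lesssim\ell^{-4}$. So the scales $\ell>(\delta\Lambda)^{-1}$ contribute at most $C_1\delta\Lambda$, where $C_1$ does not depend on $\delta$ or $\Lambda$. For $\ell\le(\delta\Lambda)^{-1}$ we have
\[
[\nu^{1/2}]_\ell\le C_\delta(\ell\Lambda)^\vartheta\ell^{-1}\cN_\Lambda.
\]
This is Lemma \ref{l:morrey} if $\ell\le(\lambda_0\Lambda)^{-1}$, and it extends to the remaining scales by Lemma \ref{l:avg}\eqref{it:2}. By Lemma \ref{l:avg}\eqref{it:3}, the supremum over $(t,x)$ of the contribution of these scales has $L^p(\Omega)$-norm at most
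\[
C_\delta\,\cN_\Lambda\sum_{\ell\le(\delta\Lambda)^{-1}}\ell^{-4/p}(\ell\Lambda)^\vartheta\le C_\delta'\,\Lambda^{4/p}\cN_\Lambda=C_\delta'\,\Lambda\,\eps_\Lambda^{1/p}.
\]
Here we used $4/p<\vartheta$. With $H=(2C_1\delta\Lambda)^2$, Chebyshev's inequality gives
\begin{equation}\label{eq:hprob}
\P\Big(\sup_{t\le\tau_\Lambda}\|h\|_\infty\ge H\Big)\le C_\delta\,\eps_\Lambda.
\end{equation}

\emph{Step 3: Bound on $\|U\|_p$.} Choose a dyadic $\Lambda_0=\Lambda_0(\delta)$ such that $H\ge1$ and $M>R$ for $\Lambda\ge\Lambda_0$. Apply Lemma \ref{l:Lp} up to the minimum of $\tau_\Lambda$ and the first time at which $\|h\|_\infty=H$. Since $M^{-p}H^{p/2-1}=(2C_1\delta)^{p-2}$, together with \eqref{eq:hprob} we get
\[
\P\Big(\sup_{t\le\tau}\|U\|_p\ge\Lambda^{1-2/p}\Big)\le C\delta^{p-2}+C_\delta\,\eps_\Lambda,
\]
with $C$ independent of $\delta$. By Step 1, one of the values $\Lambda=2^i\Lambda_0$, $1\le i\le m$, satisfies $\eps_\Lambda\lesssim1/m$. Therefore
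\[
\P\Big(\sup_{t\le\tau}\|U\|_p\ge2^m\Lambda_0\Big)\le C\delta^{p-2}+\frac{C_\delta}m.
\]
Taking first $\delta$ small and then $m$ large shows that $\sup_{t\le\tau}\|U\|_p$ is bounded in probability.

\emph{Step 4: Bound on $\Psi$.} By Step 3 we may fix $\Lambda$ and assume $\tau=\tau_\Lambda$. Constants may now depend on $\Lambda$. Then $\cN\lesssim1$, and Lemma \ref{l:morrey} gives $[\nabla U]_{A/N}\lesssim N$ for large $N$. Take $K=N^{1/4}$ in Step 3 of the proof of that lemma. Then \eqref{eq:KN} is $O(N^{1-\alpha/4})$, and Lemma \ref{l:high} yields
\[
\Big\|\sup_{t\le\tau}\|E\|_\infty\Big\|_{L^p(\Omega)}\lesssim N^{4/p-\alpha/4},\qquad E=\big(\rho_{A/N}*|(I-S^x_N)S^z_KU|_z^2\big)^{1/2}.
\]
Let $D_N=S^x_{4N}-S^x_{2N}$, so that $D_N=D_N(I-S_N^x)$. Split $v=S_K^zv+(I-S_K^z)v$ in $\Psi=\int_\T\one_{[0,z]}v\,\dd z'$, and use $\|(I-S_K^z)\one_{[0,z]}\|_{L^2(\T)}\lesssim K^{-1/2}$. This gives
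\[
|D_N\Psi|\lesssim|D_NS_K^zv|_z+K^{-1/2}|D_Nv|_z\lesssim\|E\|_\infty+N^{2/p-1/8}.
\]
Both $\frac\alpha4-\frac4p$ and $\frac18-\frac2p$ are at least $\frac\alpha{10}>\vartheta$. Hence $Z=1+\sum_NN^\vartheta\sup_{t\le\tau}\|D_N\Psi\|_\infty$, summed over large dyadic $N$, satisfies $\E Z^p\lesssim1$. For all $N\ge1$ and $t\leq\tau$ we now have
\[
\|(I-S_N^x)\Psi\|_\infty\lesssim ZN^{-\vartheta},\qquad|S_N^x\Psi(x,z)-S_N^x\Psi(x,z')|\lesssim N^{2/p}|z-z'|^{1/2},
\]
the second by Bernstein's inequality and $\|e\|_p\le M$. The first bound gives $\vartheta$-H\"older continuity in $x$. Both together, with $N\eqsim|z-z'|^{-1}$, give it in $z$. Thus $\sup_{t\le\tau}\|\Psi\|_{C^\vartheta}\lesssim Z$, which completes the proof.
\end{proof}

\end{document}
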